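\documentclass[prd,aps,tightenlines,a4paper,12pt]{revtex4}

\usepackage{bm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\ve}[1]{\bm{#1}}
\newcommand{\hb}{\overline{h}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The STF multipole expansion of linearized gravity inside the Brillouin sphere:
summation and maximal domain of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The retarded field of an isolated source in linearized gravity has an expansion in symmetric and
tracefree (STF) multipoles outside the smallest sphere enclosing the matter. Inside this sphere the
series diverges in general, even in vacuum. We show that the same series, with its $l$-th term divided
by $\Gamma(1+\epsilon l)$, tends to the retarded field as $\epsilon\to0$ under the following assumptions:
\begin{enumerate}
\item[1.] There is no incoming radiation.
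\item[2.] The matter, which may be unbound, stays within $r\le r_0+\beta|t|$ for some $\beta<1$.
\item[3.] The radial half-line beyond the field point is free of matter at all events that are not
timelike separated from the field point.
\end{enumerate}
The time dependence of the source is arbitrary. The result covers the entire exterior of a star-shaped
body and, for a system of point masses, almost all of space-time. Explicit weighted sums of the
multipoles of rank at most $N$ approximate the field faster than any power of $1/N$. The same holds for
the curvature in terms of mass and spin multipoles. Finally, we prove that the third assumption is
optimal: no summation procedure, linear or not, is valid on a larger domain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In harmonic gauge and to first order in the gravitational constant $G$, {\it Einstein's} equations
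become wave equations for $\hb^{\alpha\beta}=\eta^{\alpha\beta}-\sqrt{-g}\,g^{\alpha\beta}$. In units
with $c=1$ they read
\begin{equation}
\square\,\hb^{\alpha\beta}=-16\pi G\,T^{\alpha\beta}\,,
\end{equation}
and in the absence of incoming radiation their solution is
\begin{equation}
\hb^{\alpha\beta}(t,\ve{x})=4G\int d^3x'\,
\frac{T^{\alpha\beta}(t-|\ve{x}-\ve{x}'|,\ve{x}')}{|\ve{x}-\ve{x}'|}\,.
\label{retarded}
\end{equation}

{\it Campbell}, {\it Macek} \& {\it Morgan} (1977) \cite{CMM} expanded this field in spherical
harmonics, and {\it Thorne} (1980) \cite{Thorne} developed the expansion in STF tensors.
{\it Blanchet} \& {\it Damour} (1986, 1989) \cite{BD1,BD2} obtained the multipoles in closed form. With
$r=|\ve{x}|$ and $u=t-r$, their theorem states that
\begin{equation}
\hb^{\alpha\beta}=\sum_{l=0}^\infty\hb_l^{\alpha\beta}\,,\qquad
\hb_l^{\alpha\beta}=4G\,\frac{(-1)^l}{l!}\,\partial_L\bigg[\frac{\hat F_L^{\alpha\beta}(u)}{r}\bigg]\,,
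\label{series}
\end{equation}
where
\begin{equation}
\hat F_L^{\alpha\beta}(u)=\int d^3x'\,\hat x'_L\int_{-1}^{1}dz\,\delta_l(z)\,
T^{\alpha\beta}(u+zr',\ve{x}')\,,\qquad
\delta_l(z)=\frac{(2l+1)!!}{2^{l+1}\,l!}\,(1-z^2)^l\,.
\label{moments}
\end{equation}
{\it Damour} \& {\it Iyer} (1991) \cite{DI} reduced these ten families to the mass and spin multipoles
$\hat M_L$ and $\hat S_L$. {\it Zschocke} (2014) \cite{Zschocke} gave a step-by-step proof of
(\ref{series})--(\ref{moments}) from three assumptions: no incoming radiation, matter confined to a
sphere $r\le r_0$, and the existence of a spherical expansion. The conclusion holds for $r>r_0$, that
is, outside the so-called Brillouin sphere.

The theorem has been carried over to nonlinear post-Newtonian sources by {\it Blanchet} (1998)
\cite{Blanchet98}, to de Sitter space by {\it Harsh}, {\it Shetye} \& {\it Virmani} (2026) \cite{HSV},
and to Friedmann universes by {\it Comp\`ere} \& {\it Hoque} (2026) \cite{CH}. To our knowledge, none
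of these extensions represents the field at vacuum points inside the Brillouin sphere.

The restriction to $r>r_0$ is not an artefact of the proof. A point mass at rest at distance $a$ from
the origin produces terms proportional to $a^lP_l(\cos\gamma)/r^{l+1}$, which are unbounded for $r<a$.
The theorem therefore says nothing about the space just above the poles of an oblate body, or between
the members of a binary. For bodies that scatter, no radius $r_0$ exists at all.

For static fields the problem is familiar from geodesy. {\it Costin} et al.\ (2022, 2026)
\cite{Costin1,Costin2} studied the divergence beneath the Brillouin sphere. {\it Krarup} (1969)
\cite{Krarup} circumvented it by Runge approximation, and {\it Costin}, {\it Dunne} \& {\it Ogle} (2026)
\cite{Costin3} use Pad\'e approximants. Along each ray the static expansion is a power series in $1/r$,
so the classical summation methods for power series \cite{Hardy} apply to it directly. At a single
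frequency one also has the plane-wave representation discussed by {\it Devaney} \& {\it Wolf} (1974)
\cite{DW}, which holds beyond any plane bounding the source. For a general time-dependent source,
however, (\ref{series}) is not a power series in $1/r$ at fixed $t$, and the vacuum field need not be
analytic.

We show that nevertheless
\begin{equation}
\hb^{\alpha\beta}(t,\ve{x})=4G\,\lim_{\epsilon\to0^+}\sum_{l=0}^\infty
\frac{(-1)^l}{l!\,\Gamma(1+\epsilon l)}\,\partial_L\bigg[\frac{\hat F_L^{\alpha\beta}(u)}{r}\bigg]\,,
\label{main}
\end{equation}
with the unchanged multipoles (\ref{moments}), whenever the two-dimensional wedge
\begin{equation}
Z(t,\ve{x})=\big\{(t+\sigma,\ve{x}+s\,\ve{x}/r):\ |\sigma|\le s\big\}
\label{wedge}
\end{equation}
is free of matter. We also show that this condition cannot be relaxed. The factor
$1/\Gamma(1+\epsilon l)$ is that of {\it Mittag-Leffler} \cite{Hardy}. It works here because the
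divergent part of the series, unlike the field itself, has a generating function that is holomorphic
along the whole interval $[0,1]$ and vanishes at its end point.

Section \ref{sec_sources} specifies the class of sources, and Section \ref{sec_theorem} states the
theorem. The expansion is proved in Section \ref{sec_proof}, and the optimality of its domain in Section
\ref{sec_optimal}. Section \ref{sec_summary} contains a summary. Our notation is as follows:
\begin{itemize}
\item $L=i_1\dots i_l$ is a multi-index, a hat denotes the STF part, and repeated indices are summed.
\item $P_l$ and $Q_l$ are the Legendre functions of the first and second kind.
\item $\Delta_S$ is the Laplacian of the unit sphere, and $\Pi_l$ is the projection onto spherical
harmonics of degree $l$ at fixed $t$ and $r$.
\item For a field point $(t,\ve{x})$ and a source point $(t',\ve{x}')$ we put $\ve{n}=\ve{x}/r$,
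$\ve{n}'=\ve{x}'/r'$, $u'=t'-r'$ and
\begin{equation}
\tau=t-t'\,,\qquad \mu=\ve{n}\cdot\ve{n}'\,,\qquad \nu=\frac{r^2+r'^2-\tau^2}{2rr'}\,.
\end{equation}
On the light cone of the field point one has $\nu=\mu$.
\end{itemize}

\section{Linearized theory of gravity and admissible sources}\label{sec_sources}

We allow $T^{\alpha\beta}$ to be any symmetric tensor distribution. Spatial compactness is replaced by
the following condition:
\begin{equation}
\supp T\cap\{|t|\le r+b\}\quad\text{is bounded for every } b>0\,.
\label{admissible}
\end{equation}
It holds if the matter stays within $r\le r_0+\beta|t|$ with $\beta<1$. Conservation,
$\partial_\beta T^{\alpha\beta}=0$, is assumed only where stated.

Condition (\ref{admissible}) gives a meaning to (\ref{retarded}) and (\ref{moments}). The past light
cone of a field point lies in $|t'|\le r'+|t|+r$. Pairing $\hat F_L$ with a test function $\varphi(u)$
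amounts to pairing $T$ with $\hat x'_L\int dz\,\delta_l(z)\,\varphi(t'-zr')$. This function is smooth
because $\delta_l$ is even, and it is supported in a set $|t'|\le r'+b$. Hence $\hb$ is a distribution
on space-time and each $\hb_l$ is a distribution on $r>0$. On a bounded set of field points, all of
them are unchanged if $T$ is multiplied by a suitable compactly supported cut-off. For sources with
support in a fixed compact set they depend weakly continuously on $T$. Linear identities proved for
smooth sources therefore extend to distributions by mollification.

We call the source {\it regular} if its wave front set contains no null covector. Smooth matter is
regular. So are bodies that are smooth up to a sharp, smooth timelike surface, and point masses on
smooth timelike world lines, since their singular covectors are spacelike. For such sources we use a
special case of Theorem 8.2.13 in \cite{Hormander}:
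\begin{itemize}
\item[(S)] Let $f$ be regular with compact support. Let $k$ and $\sigma$ be smooth functions of
$(t',\ve{x}')$ and of parameters $p$, with $\sigma$ real. Suppose that the gradient of $\sigma$ in
$(t',\ve{x}')$ is nonzero and null on $\supp k$. Then $\langle f,k\,\delta(s-\sigma)\rangle$ is a smooth
function of $(s,p)$.
\end{itemize}
With $\sigma=t'+|\ve{x}-\ve{x}'|$, this shows that the retarded field of a regular source is smooth in
vacuum.

Throughout, limits and error estimates on an open set have the following meaning. For a general source
they hold after pairing with any test function. For a regular source they hold uniformly on compact
subsets, together with all derivatives.

\section{STF multipole expansion inside the Brillouin sphere}\label{sec_theorem}

The union of the wedges (\ref{wedge}) over all directions $\ve{n}$ is
\begin{equation}
W(t,r)=\{(t',\ve{x}'):\ r'-r\ge|t'-t|\}\,.
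\end{equation}
On $W$ one has $\nu\ge1$, and $Z$ is the part of $W$ with $\mu=1$. We define two sets of field points
with $r>0$,
\begin{equation}
\Omega_0=\{W(t,r)\cap\supp T=\emptyset\}\,,\qquad
\Omega=\{Z(t,\ve{x})\cap\supp T=\emptyset\}\,.
\end{equation}
Both are open by (\ref{admissible}), and $\Omega_0\subset\Omega$.

For finite sums we use, with a parameter $\Lambda>0$, the weights
\begin{equation}
w_{l,N}=\frac{l!}{\Lambda^l}\sum_{n=l}^{N}\genfrac{[}{]}{0pt}{}{n}{l}\frac{q^n}{n!}\,,
\qquad q=1-e^{-\Lambda}\,,
\label{weights}
\end{equation}
where the brackets are the unsigned Stirling numbers of the first kind.

The index $l$ in (\ref{series}) is an orbital angular momentum, while the tensor indices carry spin at
most two. Hence $\hb_l=\sum_{k=-2}^{2}\hb_{l,k}$, where $\hb_{l,k}$ has total angular momentum $l+k$.
We collect the terms of total angular momentum $j$,
\begin{equation}
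H_j^{\alpha\beta}=\sum_{k=-2}^{2}\hb_{j-k,k}^{\alpha\beta}\,,
\end{equation}
omitting terms with a negative angular momentum. The canonical metric of rank $l$ \cite{Thorne,DI} is
\begin{align}
\hb^{00}_{{\rm can},l}&=4G\,\frac{(-1)^l}{l!}\,\partial_L\frac{\hat M_L(u)}{r}\,,\nonumber\\
\hb^{0i}_{{\rm can},l}&=-4G\,\frac{(-1)^l}{l!}\bigg[\partial_{L-1}\frac{\dot{\hat M}_{iL-1}(u)}{r}
+\frac{l}{l+1}\,\epsilon_{iab}\,\partial_{aL-1}\frac{\hat S_{bL-1}(u)}{r}\bigg]\,,\label{canonical}\\
\hb^{ij}_{{\rm can},l}&=4G\,\frac{(-1)^l}{l!}\bigg[\partial_{L-2}\frac{\ddot{\hat M}_{ijL-2}(u)}{r}
+\frac{2l}{l+1}\,\partial_{aL-2}\frac{\epsilon_{ab(i}\dot{\hat S}_{j)bL-2}(u)}{r}\bigg]\,.\nonumber
\end{align}
The second line is present for $l\ge1$ and the third for $l\ge2$. We denote the linearized Riemann
tensor of (\ref{canonical}) by $R_{\alpha\beta\gamma\delta}[\hat M_L,\hat S_L]$.

\medskip
\noindent{\bf Theorem.} {\it Let the source satisfy (\ref{admissible}).}
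\begin{itemize}
\item[(a)] {\it On $\Omega_0$ the series (\ref{series}) converges to the retarded field.}
\item[(b)] {\it On $\Omega$ the series in (\ref{main}) converges for every $\epsilon>0$, and
(\ref{main}) holds.}
\item[(c)] {\it For each compact subset of $\Omega$ there is a $\Lambda_0$ such that on this subset, for
every fixed $\Lambda\ge\Lambda_0$ and every $m$,}
\begin{equation}
\hb^{\alpha\beta}=\sum_{l=0}^{N}w_{l,N}\,\hb_l^{\alpha\beta}+{\cal O}(N^{-m})\,.
\label{finite}
\end{equation}
\item[(d)] {\it Statements (b) and (c) remain true with $H_l$ in place of $\hb_l$. If the source is
conserved, each $H_l$ solves the linearized vacuum equations in harmonic gauge on $r>0$, and on
$\Omega$ the linearized curvature is
\begin{equation}
R_{\alpha\beta\gamma\delta}=\lim_{\epsilon\to0^+}\sum_{l=0}^\infty
\frac{R_{\alpha\beta\gamma\delta}[\hat M_L,\hat S_L]}{\Gamma(1+\epsilon l)}\,.
\label{curvature}
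\end{equation}
The analogue of (\ref{finite}) holds for the curvature as well.}
\item[(e)] {\it Let $r>0$, and let $O$ be any open set that meets $Z(t,\ve{x})$. There are smooth,
conserved, compactly supported sources $T_1$ and $T_2$, with $\supp T_1\subset O$ and
$\supp T_2\cap Z(t,\ve{x})=\emptyset$, such that
\begin{equation}
\hb_l^{00}[T_1](t,\ve{x})=\hb_l^{00}[T_2](t,\ve{x})\ \text{ for all } l\,,\qquad
\hb^{00}[T_1](t,\ve{x})\ne\hb^{00}[T_2](t,\ve{x})\,.
\label{nogo}
\end{equation}
If $O$ contains a point $(t-s,\ve{x}+s\ve{n})$ with $s>0$, one can take $T_2=0$.}
\end{itemize}

Part (a) contains the known theorem, because a source confined to $r\le r_0$ has
$\{r>r_0\}\subset\Omega_0$. No spherical expansion has to be postulated. The following cases show what
is gained by (b)--(d).
\begin{enumerate}
\item[1.] A body occupies $r\le\rho(t,\ve{n})$, where $\rho$ is continuous and $|\partial_t\rho|\le1$.
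If $r>\rho(t,\ve{n})$, then $r+s>\rho(t+\sigma,\ve{n})$ for $|\sigma|\le s$. Thus $\Omega$ is the entire
exterior of the body, down to its surface, also when it rotates or pulsates.
\item[2.] Finitely many point masses move on bound or unbound orbits. Each world line excludes only a
three-parameter family of field points, so the complement of $\Omega$ has measure zero. If the motion
takes place in a plane through the origin, then $\Omega$ contains every event off that plane.
\item[3.] The matter stays in a fixed compact region $K$. Then $\Omega$ contains every $\ve{x}\neq0$
whose outward half-line $\{\ve{x}+s\ve{n}:s\ge0\}$ misses $K$.
\end{enumerate}

Part (e) shows that $\Omega$ is maximal. Consider any rule that assigns a value to the sequence of terms
at the field point. If it is correct for all sources that avoid $Z$, then it is correct for $T_2$, and
therefore wrong for $T_1$.

In case 3 even a rule adapted to $K$ cannot do better. If $\ve{x}\notin K$ and the outward half-line
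meets the interior of $K$, there is a source in $K$ for which every term $\hb_l^{00}$ vanishes at
$(t,\ve{x})$ while $\hb^{00}$ does not. Energy conditions do not remove this obstruction. Let $T_0$ be
static dust in $K$ with a sufficiently large density on $\supp T_1$. Then $T_0$ and $T_0+T_1$ both obey
the dominant energy condition, and they have the same terms $\hb_l^{00}$ but different fields at
$(t,\ve{x})$.

\section{Proof of the weighted STF multipole expansion}\label{sec_proof}

Let $f$ be one component of $4G\,T^{\alpha\beta}$, and let $h[f]$ and $h_l[f]$ be the corresponding
components of $\hb$ and $\hb_l$. All statements are local in the field point, so by Section
\ref{sec_sources} we may assume that $f$ has compact support.

The first step is an integral formula for a single term. For smooth $f$ and for every $r>0$,
\begin{equation}
h_l[f](t,\ve{x})=\frac{2l+1}{2r}\int\frac{d^3x'}{r'}\,P_l(\mu)
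\int_{r-r'}^{r+r'}d\tau\,P_l(\nu)\,f(t-\tau,\ve{x}')\,.
\label{kernel}
\end{equation}
For $r>r_0$ this is the relation on which the proofs in \cite{BD1,BD2,Zschocke} are built. We need it
also for $r'>r$, where the lower limit is negative.

\bigskip
{\footnotesize
{\bf Proof 1:} We use the standard relations \cite{Thorne,BD1}
\begin{equation}
\hat\partial_L\frac{F(u)}{r}=(-1)^l\,\hat n_L\sum_{j=0}^{l}\frac{(l+j)!}{2^j\,j!\,(l-j)!}\,
\frac{F^{(l-j)}(u)}{r^{j+1}}\,,\qquad
\hat n_L\,\hat n'_L=\frac{l!}{(2l-1)!!}\,P_l(\mu)\,.
\label{stf}
\end{equation}
In (\ref{moments}) a derivative $\partial_u$ acts on the source as $r'^{-1}\partial_z$. We integrate by
parts $l-j$ times. There are no boundary terms, since $\delta_l$ has zeros of order $l$ at $z=\pm1$.
Rodrigues' formula and the classical identity
$(l+j)!\,\partial_z^{\,l-j}(z^2-1)^l=(l-j)!\,(z^2-1)^j\,\partial_z^{\,l+j}(z^2-1)^l$ give
\begin{equation}
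(-1)^{l-j}\,\delta_l^{(l-j)}(z)=\frac{(2l+1)!!}{2}\,\frac{(l-j)!}{(l+j)!}\,(1-z^2)^j\,P_l^{(j)}(z)\,.
\end{equation}
Therefore
\begin{equation}
h_l[f]=\frac{2l+1}{2r}\int d^3x'\,P_l(\mu)\int_{-1}^{1}dz\,f(u+zr',\ve{x}')
\sum_{j=0}^{l}\frac{1}{j!}\bigg(\frac{r'(1-z^2)}{2r}\bigg)^{j}P_l^{(j)}(z)\,.
\end{equation}
By Taylor's formula the sum equals $P_l\big(z+r'(1-z^2)/2r\big)$. With $\tau=r-zr'$ the argument of this
polynomial is $\nu$, and (\ref{kernel}) follows. {\bf q.e.d.}
\par}
\bigskip

We compare (\ref{kernel}) with the spherical harmonic projection of the true field. In (\ref{retarded})
the integrand depends on $\ve{n}$ only through $\ve{n}\cdot\ve{n}'$. Expanding it in Legendre
polynomials and taking $\tau=|\ve{x}-\ve{x}'|$ as integration variable gives, as in \cite{CMM,BD1},
\begin{equation}
\Pi_l\,h[f](t,\ve{x})=\frac{2l+1}{2r}\int\frac{d^3x'}{r'}\,P_l(\mu)
\int_{|r-r'|}^{r+r'}d\tau\,P_l(\nu)\,f(t-\tau,\ve{x}')\,.
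\label{projection}
\end{equation}
The two expressions differ by the integral over $r'>r$, $|\tau|\le r'-r$, which is the region $W(t,r)$.
Consequently, also for distributions,
\begin{equation}
h_l[f]=\Pi_l\,h[f]\qquad\text{wherever}\quad W(t,r)\cap\supp f=\emptyset\,.
\label{agree}
\end{equation}

Matter in $W$ has $\nu\ge1$, and for $\nu>1$ the factor $P_l(\nu)$ grows exponentially with $l$. This is
the origin of the divergence. To control it we use the Poisson kernel of Legendre series, whose closed
form is classical for $|\nu|,|\mu|\le1$ \cite{Bailey}:
\begin{equation}
g(\lambda;\nu,\mu)=\sum_{l=0}^\infty(2l+1)\,\lambda^l\,P_l(\nu)\,P_l(\mu)
=\frac{1-\lambda^2}{\Delta^{3/4}}\;P_{1/2}\Big(\frac{a}{\sqrt\Delta}\Big)\,,
\label{poisson}
\end{equation}
with $a=1-2\lambda\nu\mu+\lambda^2$ and $\Delta=a^2-4\lambda^2(1-\nu^2)(1-\mu^2)$. We show in Appendix
\ref{app_poisson} that the right-hand side is holomorphic in $(\lambda,\nu,\mu)$ near every real point
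with
\begin{equation}
0\le\lambda\le1\,,\qquad -1\le\mu<\min(1,\nu)\,.
\label{good}
\end{equation}
In particular, $g(1;\nu,\mu)=0$ for these values of $\nu$ and $\mu$.

We say that a sequence of fields $a_l$ on an open set {\it splits, with value} $a_*$, if $a_l=b_l+c_l$
with the following properties:
\begin{enumerate}
\item[(i)] $b_l={\cal O}(l^{-m})$ for every $m$.
\item[(ii)] $C(\lambda)=\sum_l c_l\lambda^l$ converges for small $\lambda$ and continues holomorphically
to a convex neighbourhood $V$ of $[0,1]$.
\item[(iii)] $\sum_l b_l+C(1)=a_*$.
\end{enumerate}
For a general source these properties are meant after pairing with a test function, with $V$
independent of that function. For a regular source they are meant in the space of smooth functions. The
central step of the proof is the following statement:
\begin{equation}
\text{near every point of $\Omega$ the sequence $h_l[f]$ splits, with value $h[f]$.}
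\label{split}
\end{equation}

\bigskip
{\footnotesize
{\bf Proof 2:} Fix $(t_*,\ve{x}_*)\in\Omega$ and consider the compact set $K_*=W(t_*,r_*)\cap\supp f$.
On $K_*$ we have $r'\ge r_*$, $\tau\le r'-r_*$ and $\nu\ge1$. We also have $\mu<1$, because
$Z(t_*,\ve{x}_*)$ is free of matter. Hence there are a smooth, compactly supported cut-off $\chi$, equal
to one near $K_*$, and a bounded neighbourhood $U$ of $(t_*,\ve{x}_*)$ such that
\begin{equation}
r>0\,,\quad r'>0\,,\quad \tau<r+r'\,,\quad \mu<\min(1,\nu)\qquad\text{on}\quad
\overline U\times\supp\chi\,.
\label{strict}
\end{equation}
We put $b_l=h_l[(1-\chi)f]$ and $c_l=h_l[\chi f]$.

The support of $(1-\chi)f$ is compact and disjoint from $W(t_*,r_*)$. It is therefore disjoint from
$W(t,r)$ throughout a shell $|t-t_*|<\delta$, $|r-r_*|<\delta$. We shrink $U$ so that it lies in this
shell. By (\ref{agree}), $b_l=\Pi_l\,h[(1-\chi)f]$ in the shell. Recall that the projections of a smooth
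function decrease faster than any power of $l$, with all derivatives, and sum to the function. For a
general source we apply this to the test function, since $\Pi_l$ is symmetric. For a regular source we
apply it to $h[(1-\chi)f]$, which is smooth by (S) because the shell does not meet the support of
$(1-\chi)f$. In both cases (i) holds and $\sum_l b_l=h[(1-\chi)f]$. By (\ref{strict}), $\supp\chi$ meets
no light cone of a point of $U$. So $h[\chi f]=0$ and $\sum_l b_l=h[f]$ on $U$.

For the source $\chi f$ the upper limit in (\ref{kernel}) plays no role, by (\ref{strict}). The lower
limit means $u'\le u$. With the step function $\Theta$ we obtain, for small $\lambda$,
\begin{equation}
C(\lambda)=\Big\langle f\,,\ \chi\,\Theta(u-u')\,\frac{g(\lambda;\nu,\mu)}{2rr'}\Big\rangle\,.
\label{generating}
\end{equation}
On $\overline U\times\supp\chi$ the pair $(\nu,\mu)$ runs through a compact subset of the range in
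(\ref{good}). Hence there is a convex neighbourhood $V$ of $[0,1]$ on which $g$ is holomorphic in
$\lambda$ and smooth in all variables. For a general source, pair (\ref{generating}) with a test
function $\varphi(t,\ve{x})$ supported in $U$. Then $f$ is applied to
\begin{equation}
\chi(t',\ve{x}')\int d^3x\int_{u'}^{\infty}du\;\varphi(u+r,\ve{x})\,\frac{g(\lambda;\nu,\mu)}{2rr'}\,,
\end{equation}
which is a test function of $(t',\ve{x}')$ that depends holomorphically on $\lambda\in V$. For a regular
source, write $\Theta(u-u')=\int_{-\infty}^{u}ds\,\delta(s-u')$ and use (S) with $\sigma=u'$ and
parameters $(\lambda,t,\ve{x})$. Then $C$ is jointly smooth and holomorphic in $\lambda\in V$. This
proves (ii). Finally $g(1;\nu,\mu)=0$ gives $C(1)=0$, and (iii) follows. {\bf q.e.d.}
\par}
\bigskip

At a point of $\Omega_0$ the set $K_*$ is empty. We may then take $\chi=0$, so that $c_l=0$, and part (a)
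follows. Part (b) follows from (\ref{split}) and the fact that every sequence which splits with value
$a_*$ satisfies
\begin{equation}
\lim_{\epsilon\to0^+}\sum_{l=0}^\infty\frac{a_l}{\Gamma(1+\epsilon l)}=a_*\,.
\label{ML}
\end{equation}

\bigskip
{\footnotesize
{\bf Proof 3:} The factors $1/\Gamma(1+\epsilon l)$ are uniformly bounded and tend to one. By dominated
convergence the terms $b_l$ contribute $\sum_l b_l$. The $c_l$ grow at most geometrically, so their
weighted series converges for each $\epsilon>0$. By the theorem of {\it Mittag-Leffler} (Sections 4.11
and 8.10 in \cite{Hardy}), the entire functions $E_\epsilon(z)=\sum_l z^l/\Gamma(1+\epsilon l)$ tend to
$1/(1-z)$ uniformly on compact subsets of $\mathbb{C}\setminus[1,\infty)$. On a contour in $V$ that
encircles $[0,1]$, the point $1/\lambda$ stays in such a subset. Cauchy's formula gives
\begin{equation}
\sum_{l=0}^\infty\frac{c_l}{\Gamma(1+\epsilon l)}
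=\frac{1}{2\pi i}\oint C(\lambda)\,E_\epsilon(1/\lambda)\,\frac{d\lambda}{\lambda}
\ \longrightarrow\ \frac{1}{2\pi i}\oint\frac{C(\lambda)}{\lambda-1}\,d\lambda=C(1)\,.
\end{equation}
Together with (iii) this is (\ref{ML}). {\bf q.e.d.}
\par}
\bigskip

For the finite sums we use the classical device of substituting a conformal map into a power series.
For every sequence that splits with value $a_*$, and for all $\Lambda$ above a bound that depends only
on $V$,
\begin{equation}
\sum_{l=0}^{N}w_{l,N}\,a_l=a_*+{\cal O}(N^{-m})\qquad\text{for every } m\,.
\label{rate}
\end{equation}
A compact subset of $\Omega$ is covered by finitely many neighbourhoods $U$, so this implies part (c).

\bigskip
{\footnotesize
{\bf Proof 4:} Let $\omega(\zeta)=-\Lambda^{-1}\ln(1-q\zeta)$. Its Taylor coefficients are nonnegative,
with $\omega(0)=0$ and $\omega(1)=1$. By the generating function of the Stirling numbers, $w_{l,N}$ is
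the sum of the Taylor coefficients of $\omega^l$ up to order $N$. For $|\zeta|\le1$ we have
\begin{equation}
-\frac{\ln2}{\Lambda}\le{\rm Re}\,\omega\le1\,,\qquad |{\rm Im}\,\omega|\le\frac{\pi}{2\Lambda}\,.
\end{equation}
For large $\Lambda$, therefore, $\omega$ maps the closed unit disc into $V$. The same is then true of a
closed disc of some radius $\varrho\in(1,1/q)$. Now $\sum_{l\le N}w_{l,N}\,c_l$ is the $N$-th Taylor
polynomial of $C(\omega(\zeta))$, evaluated at $\zeta=1$. It equals $C(1)+{\cal O}(\varrho^{-N})$.

For the terms $b_l$ we use
\begin{equation}
0\le1-w_{l,N}\le\min\big(1,\ \omega(\varrho)^l\varrho^{-N}\big)\,,
\end{equation}
where $w_{l,N}=0$ for $l>N$. Choose $\kappa>0$ with $\omega(\varrho)^\kappa<\varrho$. In
$\sum_l(1-w_{l,N})\,b_l$ the terms with $l\le\kappa N$ are exponentially small in $N$, and those with
$l>\kappa N$ contribute ${\cal O}(N^{-m})$ by (i). This proves (\ref{rate}). {\bf q.e.d.}
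\par}
\bigskip

Weights that depend on the orbital angular momentum do not in general preserve the harmonic gauge
condition. This is the reason for regrouping the series by total angular momentum. The first assertion
of part (d) follows from (\ref{ML}), (\ref{rate}) and the following statement:
\begin{equation}
\text{near every point of $\Omega$ the sequence $H_j$ splits, with value $\hb$.}
\label{splitJ}
\end{equation}

\bigskip
{\footnotesize
{\bf Proof 5:} Let $\ve{J}=\ve{L}+\ve{S}$ be the generator of rotations on tensor fields, with orbital
part $\ve{L}$ and spin part $\ve{S}$. The operator $Y=\ve{J}^2-\ve{L}^2$ is a differential operator. It
acts on $\hb_{l,k}$ as multiplication by $y_k=k(2l+k+1)$. The differences
\begin{equation}
y_k-y_{k'}=(k-k')(2l+k+k'+1)\,,\qquad k\ne k'\,,\quad |k|,|k'|\le2\,,
\end{equation}
vanish only for $l\le1$. For $l\ge2$, Lagrange interpolation gives
\begin{equation}
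\hb_{l,k}=\prod_{k'\ne k}\frac{Y-y_{k'}}{y_k-y_{k'}}\;\hb_l=\sum_{p=0}^{4}\rho_{kp}(l)\,Y^p\,\hb_l\,,
\qquad \sum_k\rho_{kp}(l)=\delta_{p0}\,.
\label{lagrange}
\end{equation}
The $\rho_{kp}$ are rational functions whose poles are real and at most one.

Insert $\hb_l=b_l+c_l$ from (\ref{split}) into (\ref{lagrange}). The parts of $H_j$ that come from the
$b_l$ with $l\ge2$, together with the finitely many $\hb_{l,k}$ with $l\le1$, decrease faster than any
power of $j$. Their sum is $\hb_0+\hb_1+\sum_{l\ge2}b_l$. The remaining parts have the generating
function
\begin{equation}
\tilde C(\lambda)=\sum_{k,p}\lambda^k\,Y^p\sum_{l\ge2}\rho_{kp}(l)\,c_l\,\lambda^l\,.
\end{equation}
Let $\Phi$ be holomorphic in $V$ with a double zero at the origin. Multiplying its $l$-th Taylor
coefficient by $l$, or by $1/(l-l_0)$ with $l_0\le1$, replaces it by
\begin{equation}
\lambda\,\Phi'(\lambda)\qquad\text{or}\qquad\int_0^1ds\,s^{-l_0-1}\,\Phi(s\lambda)\,.
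\end{equation}
Both are again holomorphic in $V$ with a double zero. Since $k\ge-2$, it follows that $\tilde C$ is
holomorphic in $V$. The second relation in (\ref{lagrange}) gives $\tilde C(1)=C(1)-c_0-c_1$. The two
contributions add up to $\sum_lb_l+C(1)=\hb$. {\bf q.e.d.}
\par}
\bigskip

Each $H_j$ is a finite sum of outgoing multipole waves, so $\square H_j=0$ on $r>0$. For a conserved
source we also have
\begin{equation}
\partial_\beta H_j^{\alpha\beta}=0\qquad\text{on } r>0\,.
\label{gauge}
\end{equation}

\bigskip
{\footnotesize
{\bf Proof 6:} Define $H_j^\alpha$ for a vector source in the same way as for a tensor source. Let $T$
first be smooth with compact support, and not necessarily conserved. For large $r$, (\ref{agree}) shows
that $H_j$ is the projection of $\hb$ onto total angular momentum $j$. The divergence commutes with this
projection and with the retarded integral. Hence, for large $r$,
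\begin{equation}
\partial_\beta H_j^{\alpha\beta}[T]=H_j^{\alpha}[\partial_\beta T^{\,\cdot\,\beta}]\,.
\end{equation}
By (\ref{stf}), both sides are polynomials in $1/r$ at fixed $u$ and $\ve{n}$, so the identity holds for
all $r>0$. It extends to every source satisfying (\ref{admissible}) by mollification and by the cut-off
argument of Section \ref{sec_sources}. For a conserved source its right-hand side vanishes.
{\bf q.e.d.}
\par}
\bigskip

We now use the reduction of {\it Thorne} \cite{Thorne} and {\it Damour} \& {\it Iyer} \cite{DI}. A sum
of outgoing multipole waves that obeys the harmonic gauge condition equals a sum of canonical metrics
(\ref{canonical}) plus a pure gauge term. The multipoles $\hat M_L$ and $\hat S_L$ are linear
combinations of the irreducible parts of the $\hat F^{\alpha\beta}$ and of their time derivatives; see
Eqs.~(5.33) and (5.35) in \cite{DI}. The reduction uses only linear algebra and differentiation, and it
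is rotationally covariant. It therefore applies to each $H_l$ separately, and shows that the curvature
of $H_l$ is $R_{\alpha\beta\gamma\delta}[\hat M_L,\hat S_L]$. Our limits and estimates may be
differentiated, which yields (\ref{curvature}) and completes the proof of part (d).

\section{Proof of the optimality of the domain}\label{sec_optimal}

We fix the field point $(t,\ve{x})$ and prove part (e). The open set $O$ contains a point $p$ of $Z$
with $0<|\tau_p|<r'_p-r$. At this point $\mu=1$ and $\nu=\nu_p>1$. For the last assertion of (e) we take
instead the given point $p=(t-s,\ve{x}+s\ve{n})$, for which $\tau_p>0$ and $\nu_p=1$. We write
\begin{equation}
D_z=\partial_z(1-z^2)\partial_z\,,\qquad D=D_\nu-D_\mu\,,\qquad E=D_\mu(D_\mu+2)\,.
\end{equation}
Thus $D$ annihilates $P_l(\nu)P_l(\mu)$ and $Q_l(\nu)P_l(\mu)$, while
$EP_l(\mu)=(l-1)l(l+1)(l+2)P_l(\mu)$.

For every small $\delta>0$ there is a smooth function $\varphi(\nu,\mu)$ with compact support in
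$(1-\delta,\nu_p+\delta)\times(1-\delta,1]$ that vanishes near the segment
$\Sigma=[1,\nu_p]\times\{1\}$ and satisfies
\begin{equation}
\iint d\nu\,d\mu\;E\varphi\;P_l(\nu)\,P_l(\mu)=0\quad\text{for all } l\,,\qquad
\int d\mu\,(E\varphi)(\mu,\mu)=24\,.
\label{ghost}
\end{equation}

\bigskip
{\footnotesize
{\bf Proof 7:} Take a product cut-off $\kappa=\kappa_1(\nu)\kappa_2(\mu)$ with compact support in the
given rectangle and equal to one near $\Sigma$. We first construct a smooth function $e$, with compact
support in the same rectangle, which equals $P_2(\nu)P_2(\mu)$ near $\Sigma$ and for which $De$ vanishes
to infinite order at $\nu=1$. For the Taylor series $\sum_ne_n(\mu)(\nu-1)^n$ the last requirement reads
\begin{equation}
e_{n+1}=-\frac{D_\mu+n(n+1)}{2(n+1)^2}\,e_n\,.
\end{equation}
We start with $e_0=\kappa_2P_2$. Outside $\supp\kappa_2'$ the $e_n$ then coincide with the Taylor
coefficients of $\kappa\,P_2(\nu)P_2(\mu)$. By Borel's theorem (Theorem 1.2.6 in \cite{Hormander}), the
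differences are the Taylor coefficients of a smooth function with compact support in
$\{|\nu-1|<\delta\}\times\supp\kappa_2'$. Adding this function to $\kappa\,P_2(\nu)P_2(\mu)$ gives $e$.

Recall that $Q_0(\nu)=\frac12\ln|(1+\nu)/(1-\nu)|$ and $Q_2=P_2Q_0-\frac32\nu$. For $\nu\ne1$ define
\begin{equation}
\psi=e\,Q_0(\nu)-\tfrac32\,\nu P_2(\mu)\,\kappa\,,\qquad
\varphi=D\psi=(De)\,Q_0+2\,\partial_\nu e-\tfrac32\,D\big(\nu P_2(\mu)\,\kappa\big)\,.
\end{equation}
Since $De$ vanishes to infinite order at $\nu=1$, the function $\varphi$ extends smoothly across this
line. Near $\Sigma$ we have $\psi=Q_2(\nu)P_2(\mu)$, so $\varphi$ vanishes there.

Multiply $\varphi=D\psi$ by $P_l(\nu)P_l(\mu)$ and integrate by parts, separately on $\nu<1$ and
$\nu>1$. The boundary terms at $\mu=1$ vanish because of the factor $1-\mu^2$. The expression
$(1-\nu^2)(P_l\,\partial_\nu\psi-P_l'\,\psi)$ tends to $e(1,\mu)$ from both sides of $\nu=1$, so these
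two boundary terms cancel. Hence $\varphi$ is orthogonal to every $P_l(\nu)P_l(\mu)$. So is $E\varphi$,
because $E$ is symmetric and $P_l(\mu)$ is an eigenfunction.

Finally, $E\varphi=D\Psi$ with $\Psi=E\psi$. On the diagonal $\nu=\mu<1$, direct differentiation gives
\begin{equation}
(D\Psi)(\mu,\mu)=\frac{d}{d\mu}\Big[(1-\mu^2)\,(\partial_\nu\Psi-\partial_\mu\Psi)(\mu,\mu)\Big]\,.
\end{equation}
The bracket vanishes for $\mu\le1-\delta$. Near $\mu=1$ we have $\Psi=24\,Q_2(\nu)P_2(\mu)$, and the
bracket equals $24\,(1-\mu^2)(P_2Q_2'-P_2'Q_2)=24$ by the Wronskian relation. This proves
(\ref{ghost}). {\bf q.e.d.}
\par}
\bigskip

It remains to turn $\varphi$ into matter. Let $B$ be a smooth function with compact support in $r'>0$,
and let $\nabla_a$ be the covariant derivative on the unit sphere. Let $A^{ij}$ be the tensor tangent to
the spheres $r'={\rm const}$ with orthonormal components
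$A_{ab}=r'^2\,(2\nabla_a\nabla_bB-\delta_{ab}\Delta_SB)/(4G)$. Then
\begin{equation}
T^{00}=\partial_i\partial_jA^{ij}\,,\qquad T^{0i}=-\partial_t\partial_jA^{ij}\,,\qquad
T^{ij}=\partial_t^2A^{ij}
\label{conserved}
\end{equation}
is smooth, symmetric and conserved, and its support lies in that of $B$. In Appendix \ref{app_div} we
show that
\begin{equation}
4G\,T^{00}=\Delta_S(\Delta_S+2)\,B\,.
\label{doublediv}
\end{equation}
Sources of the form (\ref{conserved}) have the properties required in part (e).

\bigskip
{\footnotesize
{\bf Proof 8:} Let $\phi(\nu,\mu)$ be smooth with compact support in $\nu>-1$. Let $\xi(r')$ be smooth
with compact support in $r'>r$, with $\int\xi\,dr'=1$. Assume that $\nu<(r^2+r'^2)/(2rr')$ on the
supports of these functions, which keeps $\tau$ away from zero. Choose one sign of $\tau$, where the
negative sign is allowed only if $\phi$ is supported in $\nu>1$. For this sign of $\tau$ put
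\begin{equation}
B=\frac{|\tau|\,\xi(r')\,\phi(\nu,\mu)}{2\pi\,r'^2}\,,
\label{lift}
\end{equation}
and put $B=0$ for the other sign. Then $B$ is smooth, with compact support in $r-r'<\tau<r+r'$. On
functions of $\mu$ the operator $\Delta_S$ acts as $D_\mu$. So by (\ref{doublediv}), $4G\,T^{00}$ is
given by (\ref{lift}) with $E\phi$ in place of $\phi$. Using $|d\nu|=|\tau\,d\tau|/(rr')$ in
(\ref{kernel}), and $\nu=\mu$ in (\ref{retarded}), we find
\begin{equation}
\hb_l^{00}(t,\ve{x})=\frac{2l+1}{2}\iint d\nu\,d\mu\;E\phi\;P_l(\nu)\,P_l(\mu)\,,\qquad
\hb^{00}(t,\ve{x})=\int d\mu\,(E\phi)(\mu,\mu)\,.
\label{lifted}
\end{equation}
For the negative sign of $\tau$, both sides of the second relation vanish.

Suppose first that $\nu_p=1$. Take $\phi=\varphi$ and $\tau>0$, with $\xi$ concentrated near $r'_p$. For
small $\delta$ the resulting source $T_1$ is supported in $O$. By (\ref{ghost}) and (\ref{lifted}), all
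its terms $\hb_l^{00}$ vanish at $(t,\ve{x})$, while $\hb^{00}(t,\ve{x})=24$. This is (\ref{nogo}) with
$T_2=0$.

Now suppose that $\nu_p>1$, and let $2\delta<\nu_p-1$. Let $\phi_1$ be $\varphi$ times a cut-off in
$\nu$ that equals one near $[\nu_p,\nu_p+\delta]$ and is supported in $|\nu-\nu_p|<2\delta$. Let
$\phi_2=\phi_1-\varphi$. We construct $T_1$ from $\phi_1$, with the sign of $\tau_p$ and with $\xi$
concentrated near $r'_p$. For small $\delta$ it is supported in $O$. We construct $T_2$ from $\phi_2$,
with $\tau>0$ and with $\xi$ supported at sufficiently large $r'$. Since $\phi_2$ vanishes near the
half-line $\mu=1$, $\nu\ge1$, the support of $T_2$ misses $Z$. By $\phi_1-\phi_2=\varphi$, (\ref{ghost})
and (\ref{lifted}), the two sources have the same terms $\hb_l^{00}(t,\ve{x})$, and their fields
$\hb^{00}(t,\ve{x})$ differ by $24$. {\bf q.e.d.}
\par}
\bigskip

The component $\hb^{00}$ is a scalar under rotations, so $H_l^{00}=\hb_l^{00}$. The obstruction thus
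applies to both orderings of the series.

\section{Summary}\label{sec_summary}

The STF multipoles (\ref{moments}) represent the linearized field on a much larger domain than the
exterior of the Brillouin sphere. The representation is given by the limit (\ref{main}), or by the
finite sums (\ref{finite}), whose error decreases faster than any power of $1/N$. For conserved sources,
the curvature is obtained in the same way from the mass and spin multipoles, Eq.~(\ref{curvature}). The
assumptions are:
\begin{enumerate}
\item[1.] The field is the retarded one, Eq.~(\ref{retarded}).
\item[2.] The matter satisfies Eq.~(\ref{admissible}), which admits unbound systems.
\item[3.] The wedge (\ref{wedge}) of the field point is free of matter.
\end{enumerate}
By (\ref{nogo}), the third assumption is necessary for any summation of the series that is to hold for
arbitrary time-dependent sources.

The results have three limitations. They concern the first order in $G$. Inside the Brillouin sphere the
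weighted sums rely on cancellations between large terms, so they amplify errors in the multipoles.
Finally, the optimality statement concerns the summation of the metric series at the field point, for a
given origin. A different origin has a different wedge and may reach further vacuum points.

\appendix

\section{Proof of Eq.~(\ref{poisson})}\label{app_poisson}

For $|\nu|,|\mu|\le1$ and $0\le\lambda<1$ we combine the product formula and the generating function of
the Legendre polynomials \cite{DLMF},
\begin{align}
P_l(\nu)\,P_l(\mu)&=\frac1\pi\int_0^\pi d\alpha\,
P_l\Big(\nu\mu+\sqrt{(1-\nu^2)(1-\mu^2)}\,\cos\alpha\Big)\,,\\
\sum_{l=0}^\infty(2l+1)\,\lambda^l\,P_l(z)&=\frac{1-\lambda^2}{(1-2\lambda z+\lambda^2)^{3/2}}\,.
\end{align}
With $b^2=4\lambda^2(1-\nu^2)(1-\mu^2)$, so that $\Delta=a^2-b^2$, they give
\begin{equation}
g=\frac{1-\lambda^2}{\pi}\int_0^\pi\frac{d\alpha}{(a-b\cos\alpha)^{3/2}}
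=\frac{1-\lambda^2}{\Delta^{3/4}}\;P_{-3/2}\Big(\frac{a}{\sqrt\Delta}\Big)\,.
\end{equation}
The last step is Laplace's integral for the Legendre function. Since $P_{-3/2}=P_{1/2}$, this is
(\ref{poisson}). For bounded complex $\nu,\mu$ and small $\lambda$ both sides are holomorphic, so the
identity holds there too.

The function $P_{1/2}(w)={}_2F_1\big(-\frac12,\frac32;1;\frac{1-w}{2}\big)$ is holomorphic outside
$(-\infty,-1]$. It therefore suffices to show that $\Delta>0$ and $a/\sqrt\Delta>-1$ on the set
(\ref{good}). There are three cases.
\begin{enumerate}
\item[1.] Let $\nu\le1$. Write $\nu=\cos\theta$ and $\mu=\cos\gamma$ with $0\le\theta<\gamma\le\pi$.
Then $0<\gamma\mp\theta<2\pi$, so both numbers $a\mp b=1-2\lambda\cos(\gamma\mp\theta)+\lambda^2$ are
positive. Hence $\Delta>0$ and $a>0$.
\item[2.] Let $\nu>1$, $\lambda>0$ and $\mu>-1$. Then $b^2<0$ and $\Delta>a^2$. Hence $\Delta>0$ and
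$|a|/\sqrt\Delta<1$.
\item[3.] Let $\nu>1$, and let $\lambda=0$ or $\mu=-1$. Then $a>0$ and $\Delta=a^2$.
\end{enumerate}
This proves the holomorphy near (\ref{good}). The factor $1-\lambda^2$ then gives $g(1;\nu,\mu)=0$.

\section{Proof of Eq.~(\ref{doublediv})}\label{app_div}

For a symmetric tensor tangent to the spheres, the vector $\partial_jA^{ij}$ has tangential part
$\nabla_bA_{ab}/r'$ and radial part $-A_{aa}/r'$. Our $A_{ab}$ is tracefree, so this vector is
tangential. A second divergence gives $\partial_i\partial_jA^{ij}=\nabla_a\nabla_bA_{ab}/r'^2$. The Ricci
tensor of the unit sphere equals its metric, hence
$\nabla_b\nabla_a\nabla_bB=\nabla_a(\Delta_S+1)B$. Therefore
\begin{equation}
4G\,\partial_i\partial_jA^{ij}=2\Delta_S(\Delta_S+1)B-\Delta_S^2B=\Delta_S(\Delta_S+2)B\,,
\end{equation}
which is (\ref{doublediv}).

\end{document}
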